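\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Sep}{\mathcal S}
\newcommand{\Pow}{\mathcal P}
\newcommand{\PP}{\mathsf P}
\newcommand{\cle}{\preccurlyeq}
\newcommand{\Meet}{\bigcurlywedge}
\newcommand{\Sup}{\bigcurlyvee}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cut}[2]{\langle #1\,\|\,#2\rangle}
\newcommand{\pole}{{\bot\!\!\!\bot}}
\newcommand{\Lt}{\mathrm L^{\otimes}}
\newcommand{\Lp}{\mathrm L^{\parr}}
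\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hd}{\mathrm{hd}}

\title{Completing the Duality of Computation:\\
the Triposes and the Laws of Conjunctive Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miquey introduced disjunctive and conjunctive algebras to describe
call-by-name and call-by-value classical realizability, and proved that a
disjunctive algebra and its dual induce isomorphic triposes. Miquel has since
shown that the more general implicative algebras induce all set-based
triposes. Neither result says which triposes take part in the duality.

We prove that they are exactly the Boolean triposes, and that the duality
holds without any classicality assumption. Every Boolean tripos even comes
from a realizability model of the call-by-value fragment of system~L with
constants. We then determine which triposes remain when laws are imposed on
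the algebras. For any set of inequalities between terms built from the tensor,
meets and joins, the answer is one of three classes: all Boolean triposes, the
filter quotients of Boolean forcing triposes, or the trivial tripos. The first
case occurs exactly when the laws hold for sets of binary trees. The
classification extends to a large class of laws with negation. In particular,
associativity of the tensor and involutivity of the negation each give exactly
the second class.
\end{abstract}

\section{Introduction}

Control operators give a computational meaning to classical
proofs~\cite{Griffin}. Krivine's classical realizability~\cite{Krivine09}
turns this fact into a method for building models of classical theories. The
method includes forcing, and it also produces models of set theory of a quite
different kind, such as the model of threads~\cite{Krivine12}. Since such a
model is built from a programming language, one would like to know which
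features of the language can be seen in the model.

\subparagraph*{Algebraic presentations of models}
Streicher showed that Krivine's construction yields a Boolean
\emph{tripos}~\cite{Streicher,HJP}, that is, a categorical model of classical
higher-order logic. Miquel factored this construction through
\emph{implicative algebras}~\cite{Miquel1}, and later proved that every
set-based tripos is induced by one of them~\cite{Miquel2}. The evidenced
frames of Cohen, Miquey and Tate are complete in a similar sense~\cite{CMT}.
Both frameworks take implication and universal quantification as primitive.

\subparagraph*{Evaluation strategies}
To isolate the role of the evaluation strategy, Miquey~\cite{Miquey} studied
the call-by-name fragment $\Lp$ and the call-by-value fragment $\Lt$ of
Munch-Maccagnoni's system~L~\cite{Munch}. They lead to \emph{disjunctive} and
\emph{conjunctive algebras}. His main theorem, an algebraic form of the
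duality of computation~\cite{CH}, says that a disjunctive algebra and its dual
conjunctive algebra induce isomorphic triposes. As he points out, this does
not settle the comparison between the two strategies. Disjunctive algebras are
special implicative algebras, and conjunctive algebras might likewise account
for only some of the call-by-value models. We show that no Boolean tripos is
missed on either side, even if one only allows the algebras that come from
poles in $\Lt$ and $\Lp$ with constants.

\subparagraph*{Algebraic laws}
The tensor of a conjunctive algebra is associative and commutative up to
logical equivalence, and its negation is involutive in the same sense. It is
natural to ask whether a given tripos has a presentation in which such laws
hold exactly. It is known that non-deterministic choice brings realizability
back to forcing, and that it is tied to the triviality of Krivine's Boolean
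algebra $\gimel2$~\cite{Krivine12,Geoffroy,Miquel1}. We prove that
\emph{every} negation-free law that fails for sets of binary trees makes
$\gimel2$ trivial, and that all the other negation-free laws can be imposed
together without losing any tripos. To our knowledge, neither the completeness
theorem nor this classification was known.

\subparagraph*{Outline of the paper}
Section~\ref{s:back} recalls the structures and the results that we use.
Section~\ref{s:dual} extends the duality to arbitrary conjunctive algebras.
Section~\ref{s:compl} builds a conjunctive algebra, and then a call-by-value
model, from any Boolean tripos. Section~\ref{s:laws} studies the effect of
laws. These results are combined in Section~\ref{s:main}, where
Theorem~\ref{t:main} gives the classification.

\smallskip
\emph{\small We work in ZFC. The proofs for Sections~\ref{s:dual}
to~\ref{s:laws} are in the appendices.}

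\section{Algebras and their triposes}\label{s:back}

\subsection{Triposes in brief}

Following~\cite{HJP,Miquel2}, a \emph{tripos} is a functor $\PP$ from
$\mathbf{Set}^{op}$ to Heyting algebras with two properties.
\begin{enumerate}
\item Each map $f^*=\PP(f)$ has a left adjoint $\exists_f$ and a right adjoint
$\forall_f$, satisfying the Beck--Chevalley condition for all pullbacks.
\item There is a \emph{generic predicate} $\tr\in\PP(\Sigma)$: each
$p\in\PP(I)$ is $\sigma^*\tr$ for some $\sigma:I\to\Sigma$.
\end{enumerate}
It is \emph{Boolean} if every $\PP(I)$ is a Boolean algebra, and
\emph{trivial} if every $\PP(I)$ is a singleton. Isomorphisms of triposes are
natural isomorphisms. We write $\le,\wedge,\vee,0,1$ in $\PP(I)$, and keep
$\cle,\curlywedge,\curlyvee,\bot,\top$ for the lattices below. A
\emph{forcing tripos} is one of the form $I\mapsto H^I$, with $H$ a complete
Heyting algebra.

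\subsection{Implicative algebras}

An \emph{implicative algebra} is a complete lattice $\K$ with an operation
$\to$ and a \emph{separator} $\Sep\subseteq\K$. The operation is antitone in
its first argument and preserves all meets in its second. The separator is
upward closed, is closed under modus ponens, and contains
$\Meet_{a,b}(a\to b\to a)$ and
$\Meet_{a,b,c}((a\to b\to c)\to(a\to b)\to a\to c)$. It is \emph{classical} if
it contains $\mathbf{cc}=\Meet_{a,b}(((a\to b)\to a)\to a)$, and
\emph{finitely generated} if it is the least separator containing some finite
set.

A closed $\lambda$-term $t$ with parameters in $\K$ has a value $t^\K$, given
by $ab=\Meet\{c:a\cle b\to c\}$ and $\lambda f=\Meet_a(a\to f(a))$. We write
$\T_\K(I)$ for the poset reflection of $\K^I$ under the preorder
$\Meet_i(a_i\to b_i)\in\Sep$, and $[a]$ for the class of a family $a$.

\begin{theorem}[Miquel]\label{t:miquel}
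Let $(\K,\Sep)$ be an implicative algebra.
\begin{enumerate}
\item We have $ab\cle c$ iff $a\cle b\to c$. If $t\to_\beta u$, then
$t^\K\cle u^\K$. If the parameters of $t$ are in $\Sep$, then $t^\K\in\Sep$.
\item $\T_\K$ is a tripos, which is Boolean iff $\Sep$ is classical. Its
implication, its $0$ and its universal quantifiers are computed by $\to$,
$\bot$ and meets. Its conjunction is computed by
$a\times b=\Meet_c((a\to b\to c)\to c)$. We have $[a]=1$ iff
$\Meet_ia_i\in\Sep$.
\item $\T_\K$ is isomorphic to a forcing tripos iff $\Sep$ is a principal
filter, iff $\Sep$ is finitely generated and contains
${\pitchfork}=\Meet_{a,b}(a\to b\to a)\curlywedge\Meet_{a,b}(a\to b\to b)$.
\item Every tripos is isomorphic to the tripos of some implicative algebra.
\end{enumerate}
\end{theorem}

Items 1--3 are from~\cite{Miquel1}. Item 4 is from~\cite{Miquel2}, and we need
it only for Corollary~\ref{c:syntax}.

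\subsection{Conjunctive and disjunctive algebras}

The next definitions are those of~\cite{Miquey}. We abbreviate
$\neg a\otimes b$ as $a\supset b$.

\begin{definition}[Conjunctive algebra]\label{d:conj}
A \emph{conjunctive structure} is a complete lattice $\A$ with an operation
$\otimes$ that preserves all joins in each argument, and an operation $\neg$
such that $\neg\Sup_ia_i=\Meet_i\neg a_i$ for all families. A
\emph{conjunctive algebra} also has a \emph{separator}, which is an upward
closed set $\Sep\subseteq\A$ such that:
\begin{enumerate}
\item $\Meet_{a,b,c}\neg\varphi\in\Sep$ for each of the five expressions
$\varphi$ below:
\begin{gather*}
(a\otimes a)\supset a,\qquad a\supset(a\otimes b),\qquad
(a\otimes b)\supset(b\otimes a),\\
(a\supset b)\supset((c\otimes a)\supset(c\otimes b)),\qquad
(a\otimes(b\otimes c))\supset((a\otimes b)\otimes c);
\end{gather*}
\item if $\neg(a\otimes b)\in\Sep$ and $a\in\Sep$, then $\neg b\in\Sep$;
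\item if $a,b\in\Sep$, then $a\otimes b\in\Sep$.
\end{enumerate}
The algebra is \emph{classical} if $\neg\neg a\in\Sep$ implies $a\in\Sep$.
\end{definition}

Thus $\otimes$ is monotone and $\neg$ is antitone, and empty joins give
$a\otimes\bot=\bot\otimes a=\bot$ and $\neg\bot=\top$. For $a,b\in\A^I$, we
write $a\vdash_Ib$ when $\Meet_i\neg(a_i\otimes\neg b_i)\in\Sep$.

A \emph{disjunctive structure} is the order dual of a conjunctive structure,
with its binary operation written $\parr$. Put $a\to b=\neg a\parr b$. A
\emph{disjunctive algebra} also has an upward closed set that is closed under
modus ponens and contains $\Meet_{a,b,c}\varphi$ for the same five
expressions, read with $\parr$ and $\to$.

\begin{theorem}[Miquey~\cite{Miquey}]\label{t:miquey}\leavevmode
\begin{enumerate}
\item A disjunctive algebra is a classical implicative algebra for $\to$.
\item Reversing the order and replacing $\Sep$ by $\{a:\neg a\in\Sep\}$ turns
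a conjunctive algebra $\A$ into a disjunctive algebra $\A^\parr$. It also
turns a disjunctive algebra into a classical conjunctive algebra.
\item A disjunctive algebra and its dual conjunctive algebra induce isomorphic
triposes.
\end{enumerate}
\end{theorem}

\section{Dropping classicality: arbitrary separators}\label{s:dual}

In~\cite{Miquey}, the tripos of a conjunctive algebra is constructed only for
classical separators, and the general case is expected but not proved. It
follows from the completeness of the propositional calculus. The resulting
tripos is Boolean even when the separator is not classical.

\begin{theorem}[Duality]\label{t:dual}
Let $\A$ be any conjunctive algebra. Each $\vdash_I$ is a preorder containing
the pointwise order, and the poset reflections $\T_\A(I)$ form a Boolean
tripos. For $a,b\in\A^J$ and $f:J\to I$, we have
\[
[a\otimes b]=[a]\wedge[b],\qquad [\neg a]=\neg[a],\qquad
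\exists_f[a]=\Big[\Big(\Sup_{f(j)=i}a_j\Big)_{i\in I}\Big].
\]
The maps $[a]\mapsto[\neg a]$ form an isomorphism
$\T_\A\cong\T_{\A^\parr}$.
\end{theorem}

\section{From triposes to values: completeness}\label{s:compl}

\subsection{Value systems}

In a call-by-value model, a formula is first interpreted by a set of values.
To recover a given Boolean tripos $\PP$, we attach a proposition to each
value, and we read a set of values as the assertion that one of these
propositions holds.

Let $\V$ be a set and $w\in\PP(\V)$. For a family $a\in\Pow(\V)^I$, let
$E_a=\{(i,v):v\in a_i\}$, with projections $\pi:E_a\to I$ and
$\varepsilon:E_a\to\V$. We define
\[ \sem a=\exists_\pi(\varepsilon^*w)\in\PP(I). \]
We use variables to denote reindexing. For instance, $w(v)\wedge w(v')$ in
$\PP(\V\times\V)$ is the meet of the reindexings of $w$ along the two
projections.

\begin{definition}[Value system]
Suppose that $\V$ has a binary operation $v\cdot v'$ and a binary relation
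$\perp$. For $X,Y\subseteq\V$, put
\[
X\otimes Y=\{v\cdot v':v\in X,\ v'\in Y\},\qquad
\neg X=\{k\in\V:\forall v\in X.\ v\perp k\}.
\]
We call $(\V,\cdot,\perp,w)$ a \emph{value system} for $\PP$ if:
\begin{description}
\item[(V1)] $w(v\cdot v')=w(v)\wedge w(v')$ in $\PP(\V\times\V)$;
\item[(V2)] $w(v)\wedge w(k)=0$ in $\PP(\{(v,k):v\perp k\})$;
\item[(V3)] $\neg\sem a\le\sem{\neg a}$ for every family $a$;
\item[(V4)] every predicate of $\PP$ is of the form $\sem a$.
\end{description}
\end{definition}

\begin{proposition}\label{p:value}
Given a value system for $\PP$, the structure
$(\Pow(\V),\subseteq,\otimes,\neg)$ with separator $\{X:\sem X=1\}$ is a
classical conjunctive algebra. The maps $[a]\mapsto\sem a$ form an isomorphism
from its tripos to $\PP$.
\end{proposition}

\subsection{Trees of propositions}

We write $M(Z)$ for the free magma on a set $Z$. Its elements are the finite
binary trees with leaves labelled in $Z$. The next construction uses trees of
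codes of propositions as values. The coding of connectives and quantifiers in
$\Sigma$ is standard~\cite{HJP}, and it is also the starting point
of~\cite{Miquel2}.

\begin{theorem}[Completeness]\label{t:compl}
A Boolean tripos $\PP$ with a generic predicate on $\Sigma$ has a value system
on the magma $M(\Sigma)$. Hence $\PP$ is induced by a classical conjunctive
algebra on $\Pow(M(\Sigma))$. This algebra can be chosen so that
$\neg X\otimes Y\subseteq\neg X$ for all $X,Y$.
\end{theorem}

\subsection{Models of the call-by-value calculus}

We now require the values to be programs. We extend $\Lt$~\cite{Munch,Miquey}
with a set of inert constants $\kappa$:
\[
\begin{array}{ll}
t::=x\mid(t,t)\mid[e]\mid\mu\alpha.c\qquad&
e::=\alpha\mid\kappa\mid\mu x.c\mid\mu(x,y).c\mid\mu[\alpha].c\\
V::=x\mid(V,V)\mid[e]& c::=\cut te
\end{array}
\]
These are terms, contexts, values and commands. The reduction rules are the
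usual ones, the last of which applies only when $(t,u)$ is not a value:
\begin{gather*}
\cut{\mu\alpha.c}{e}\to c[e/\alpha],\qquad
\cut{[e]}{\mu[\alpha].c}\to c[e/\alpha],\qquad
\cut{V}{\mu x.c}\to c[V/x],\\
\cut{(V,W)}{\mu(x,y).c}\to c[V/x,W/y],\qquad
\cut{(t,u)}{e}\to\cut{t}{\mu x.\cut{u}{\mu y.\cut{(x,y)}{e}}}.
\end{gather*}

An \emph{$\Lt$ model} consists of a set of constants, some of which are
declared \emph{proof-like}, and a \emph{pole} $\pole$, which is a set of
closed commands closed under anti-reduction. A closed expression is proof-like
if all its constants are. Let $\V_0$ be the set of closed values. For
$X\subseteq\V_0$, let $X^\pole$ be the set of closed contexts $e$ such that
$\cut Ve\in\pole$ for all $V\in X$. A closed term $t$ \emph{realizes} $X$ if
$\cut te\in\pole$ for all $e\in X^\pole$. We equip $\Pow(\V_0)$ with
\begin{gather*}
X\otimes Y=\{(V,W):V\in X,\ W\in Y\},\qquad
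\neg X=\{[e]:e\in X^\pole\}\ \ (X\ne\emptyset),\qquad \neg\emptyset=\V_0,\\
\Sep_\pole=\{X:\text{some proof-like term realizes }X\}.
\end{gather*}
Exchanging terms and contexts gives the calculus $\Lp$ and its models. Under
this exchange, the separator of the mirror $\Lp$ model consists of the sets
$X$ such that $X^\pole$ has a proof-like element.

\begin{remark}
These definitions differ from those of~\cite{Miquey} in two ways. First, the
separate clause for $\neg\emptyset$ is required by the axiom $\neg\bot=\top$.
Second, we allow constants, as is usual in Krivine realizability. Some are
necessary: if every closed term is proof-like and $c\in\pole$, then the
proof-like term $\mu\alpha.c$ realizes every set.
\end{remark}

The following notion controls the number of constants.

\begin{definition}[Basis]
A \emph{basis} of an implicative algebra $(\K,\Sep)$ is a set $D\subseteq\K$
such that:
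\begin{description}
\item[(B1)] $a\to\bot=\Meet\{d\to\bot:d\in D,\ d\cle a\}$ for all $a\in\K$;
\item[(B2)] every element of $\Sep$ is above an element of $D\cap\Sep$.
\end{description}
\end{definition}

\begin{example}\label{e:basis}
The set $\K$ is always a basis. Now consider a Krivine model with terms
$\Lambda$ and stacks $\Pi$. Its implicative algebra is $(\Pow(\Pi),\supseteq)$,
with $a\to b=a^\pole\cdot b$, and its separator consists of the sets with a
proof-like realizer. For $t\in\Lambda$, let $d_t=\{\pi:t\star\pi\in\pole\}$.
Then $d_t\cle a$ iff $t\in a^\pole$, and in that case
$t\in d_t^\pole\subseteq a^\pole$. So
$\bigcup_{d_t\cle a}d_t^\pole\cdot\Pi=a^\pole\cdot\Pi$, which is (B1).
Condition (B2) holds because $d_t\in\Sep$ for proof-like $t$. Hence the sets
$d_t$ form a basis.
\end{example}

\begin{theorem}[Syntactic completeness]\label{t:syntax}
Let $D$ be a basis of a classical implicative algebra $\K$. There is an $\Lt$
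model, with one constant for each element of $D$, such that
$(\Pow(\V_0),\subseteq,\otimes,\neg,\Sep_\pole)$ is a classical conjunctive
algebra whose tripos is isomorphic to $\T_\K$. Its dual is the algebra of the
mirror $\Lp$ model.
\end{theorem}

Together with Theorem~\ref{t:miquel}(4), Theorem~\ref{t:dual} and
Example~\ref{e:basis}, this gives:

\begin{corollary}\label{c:syntax}
Every Boolean tripos is induced by an $\Lt$ model and by its mirror $\Lp$
model. For the tripos of a Krivine model with countably many terms, the syntax
can be taken countable.
\end{corollary}

\section{Imposing laws: the collapse to forcing}\label{s:laws}

\subsection{Reduced forcing triposes}

\begin{example}[Complete Boolean algebras]\label{e:ba}
Let $B$ be a complete Boolean algebra and $F$ a filter on $B$, possibly
improper. Take the meet for $\otimes$ and the complement for $\neg$. The five
elements of Definition~\ref{d:conj}(1) equal $\top$, so $F$ is a classical
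separator. The induced tripos is the quotient of $I\mapsto B^I$ in which
$[a]\le[b]$ iff $\Meet_i(\neg a_i\curlyvee b_i)\in F$.
\end{example}

We call a tripos isomorphic to one of these a \emph{reduced forcing tripos}.
By Theorem~\ref{t:miquel}(3), it is isomorphic to a forcing tripos only when
$F$ is principal.

In any tripos, for $U\subseteq I$ with inclusion $\iota$, put
$\chi_U=\exists_\iota1\in\PP(I)$. For a finite set $L$, put
\[ \delta_L=\bigvee_{l\in L}\chi_{\{l\}}\in\PP(L). \]
Thus $\delta_2$ is the predicate ``$i=0$ or $i=1$'' on $2=\{0,1\}$, and the
equation $\delta_2=1$ is the tripos form of $\gimel2=\{0,1\}$. It fails in the
model of threads~\cite{Krivine12}. The next proposition is a consequence of
Miquel's characterization of forcing triposes.

\begin{proposition}\label{p:reduced}
The tripos of a conjunctive algebra is a reduced forcing tripos if and only if
$\delta_2=1$.
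\end{proposition}

\subsection{Laws without negation}

A \emph{law} is an inequality $t\cle u$ between terms built from variables
with $\otimes$, $\neg$ and the binary operations $\curlywedge$, $\curlyvee$. A
structure \emph{satisfies} it if it holds under every valuation. An equation
counts as two laws.

\begin{definition}
A law is \emph{Boolean} if it holds in the two-element Boolean algebra, with
$\otimes$ read as the meet. A \emph{tree law} is a negation-free law that
holds in $(\Pow(M(Z)),\otimes,\cap,\cup)$ for every set $Z$.
\end{definition}

\begin{example}
Lattice distributivity is a tree law, and so is
\[(x\otimes y)\curlywedge(x'\otimes y')\cle
(x\curlywedge x')\otimes(y\curlywedge y').\]
The following are Boolean but are not tree laws: either half of associativity,
commutativity, $x\otimes y\cle x$, $x\cle x\otimes x$, and
$x\otimes y\cle(x\otimes x)\curlyvee(y\otimes y)$.
\end{example}

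\begin{theorem}\label{t:tree}
If a conjunctive algebra satisfies a negation-free law that is not a tree law,
then $\delta_2=1$ in its tripos.
\end{theorem}

The argument is in the spirit of B\"ohm's separation theorem~\cite{Bohm}. Such
a law puts one tree below a finite join of other trees. We substitute larger
trees for the leaves, so that a fixed set of projections tells all these trees
apart. The law then provides a non-deterministic choice.

\subsection{Laws with negation}

For terms built with $\otimes$ and $\neg$ only, an \emph{address} is a word
over $\{0,1,\neg\}$. The subterm $t|_p$ is $t$ when $p$ is empty. We put
$(t_0\otimes t_1)|_{ip}=t_i|_p$ for $i\in\{0,1\}$, and
$(\neg t)|_{\neg p}=t|_p$. In the other cases it is undefined.

\begin{definition}
A law $t\cle u$ between such terms is \emph{mismatched} if, for some address
$p$, the terms $t|_p$ and $u|_p$ are defined and distinct, and one of them is
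a variable.
\end{definition}

For instance, $x\cle\neg\neg x$ and $\neg\neg x\cle x$ are mismatched. So are
$\neg(x\otimes y)\cle\neg(y\otimes x)$ and both halves of
$\neg\neg\neg x=\neg x$.

\begin{theorem}\label{t:mismatch}
If a conjunctive algebra satisfies a mismatched law, then $\delta_2=1$ in its
tripos.
\end{theorem}

\begin{remark}\label{r:sharp}
It is not enough to assume $t\ne u$. By Theorem~\ref{t:compl}, every Boolean
tripos has a presentation that satisfies $\neg x\otimes y\cle\neg x$.
\end{remark}

\begin{proposition}\label{p:trivial}
If a conjunctive algebra satisfies a non-Boolean law that is negation-free or
mismatched, then its tripos is trivial.
\end{proposition}

In view of Theorem~\ref{t:compl}, this also shows that tree laws are Boolean.

\section{The range of the duality}\label{s:main}

We can now identify the triposes on the two sides of the duality, with or
without laws.

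\begin{theorem}[Main result]\label{t:main}
Let $E$ be a set of laws, each of which is negation-free or mismatched. Let
$\mathcal C_E$ be the class of
\begin{itemize}
\item all Boolean triposes, if every law in $E$ is a tree law;
\item reduced forcing triposes, if every law in $E$ is Boolean and at least
one is not a tree law;
\item trivial triposes, if some law in $E$ is not Boolean.
\end{itemize}
For any tripos $\PP$, the following are equivalent:
\begin{enumerate}
\item $\PP$ belongs to $\mathcal C_E$;
\item $\PP\cong\T_\A$ for a classical conjunctive algebra $\A$ satisfying $E$;
\item $\PP\cong\T_\A$ for a conjunctive algebra $\A$ satisfying $E$;
\item $\PP\cong\T_{\mathcal D}$ for a disjunctive algebra $\mathcal D$ whose
order dual satisfies $E$.
\end{enumerate}
In particular, for $E=\emptyset$, the conjunctive, the disjunctive and the
Boolean triposes coincide up to isomorphism.
\end{theorem}

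\begin{proof}
$(1)\Rightarrow(2)$. In the first case we use Theorem~\ref{t:compl}, since
$\Pow(M(\Sigma))$ satisfies all tree laws. In the second we use
Example~\ref{e:ba}, since a Boolean algebra satisfies all Boolean laws. In the
third we use the one-element algebra.

$(2)\Rightarrow(3)$ is immediate. $(3)\Rightarrow(4)$ follows from
Theorem~\ref{t:dual}, and $(4)\Rightarrow(2)$ from Theorem~\ref{t:miquey}.

$(3)\Rightarrow(1)$. The first case is Theorem~\ref{t:dual}. In the second,
Theorem~\ref{t:tree} or Theorem~\ref{t:mismatch} gives $\delta_2=1$, and
Proposition~\ref{p:reduced} applies. The third is
Proposition~\ref{p:trivial}.
\end{proof}

\begin{corollary}
Each of the following classes of conjunctive algebras induces exactly the
reduced forcing triposes: those with an associative tensor (that is, those
built on a quantale), those with a commutative tensor, those with an
idempotent tensor, and those with an involutive negation.
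\end{corollary}

\section{Conclusion}

\subsection{What the tripos remembers}

The evaluation strategy cannot be read from the tripos, since every Boolean
tripos has both an $\Lt$ model and an $\Lp$ model. This answers the question
left open in~\cite{Miquey} at the level of set-based triposes: no broader
notion of call-by-value algebra can yield a Boolean tripos that conjunctive
algebras miss. The tripos does constrain the laws of its presentations. If
$\delta_2\ne1$, the negation-free laws that a presentation can satisfy are
exactly the tree laws.

\subsection{Relation with negative translations}

Oliva and Streicher explained Krivine realizability by a negative
translation~\cite{OS}. Van Oosten and Zou described Krivine toposes as Boolean
subtoposes of relative realizability toposes~\cite{OZ}. The transport of
realizers along translations is studied in~\cite{GM,CCGM}.
Theorem~\ref{t:syntax} belongs to this line of work. Its proof uses a
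translation in the style of Plotkin~\cite{Plotkin}, together with the idea of
treating the elements of an algebra as programs~\cite{Ferrer,Miquel1}. What it
adds is that the sets of $\Lt$ values, with their own pairs, negation and
realizers, give back the whole tripos.

\subsection{Future work}

We have not classified all laws with negation, and Remark~\ref{r:sharp} shows
that the remaining ones can behave differently. It would be interesting to
know whether some of them define intermediate classes of triposes, related to
Geoffroy's degrees of non-determinism~\cite{Geoffroy}. Our collapse arguments
also use weakening and contraction in the separator. They leave open the same
question for the involutive structures that interpret linear logic
in~\cite{BCGM}.

\appendix

\section{Triposes and duality}

We first collect some standard facts.

\begin{lemma}\label{l:facts}
In a tripos, let $f:J\to I$ and $p\in\PP(J)$.
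\begin{enumerate}
\item $\exists_fp=0$ iff $p=0$. If $f$ is onto, then $f^*$ is injective.
\item For $g:J'\to J$, we have $\exists_{fg}(g^*p)\le\exists_fp$, with
equality if $g$ is onto.
\item Let $f':J'\to I$ and $p'\in\PP(J')$. Let $\pi,\pi',h$ be the maps from
$J\times_IJ'$ to $J,J',I$. Then
$\exists_fp\wedge\exists_{f'}p'=\exists_h(\pi^*p\wedge\pi'^*p')$.
\item We have $\chi_\emptyset=0$, $\chi_I=1$,
$\chi_U\wedge\chi_{U'}=\chi_{U\cap U'}$, $f^*\chi_U=\chi_{f^{-1}(U)}$ and
$\exists_f\chi_{\{j\}}=\chi_{\{f(j)\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the adjunction and from the existence of a section of $f$.
For (2), we have $\exists_gg^*p\le p$. If $s$ is a section of $g$, then also
$p=\exists_g\exists_ss^*g^*p\le\exists_gg^*p$. Since reindexing preserves
implication, the Frobenius law
$\exists_f(p\wedge f^*q)=\exists_fp\wedge q$ holds. Together with
Beck--Chevalley, it gives (3):
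\[
\exists_fp\wedge\exists_{f'}p'=\exists_f(p\wedge\exists_\pi\pi'^*p')
=\exists_f\exists_\pi(\pi^*p\wedge\pi'^*p').
\]
The generic predicate makes $\PP(\emptyset)$ a singleton, so
$\chi_\emptyset=0$. The rest of (4) follows from (3), Beck--Chevalley and the
functoriality of $\exists$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dual}]
Read $\otimes$ as a disjunction, so that $\supset$ is material implication.
The first four expressions of Definition~\ref{d:conj} are then the axiom
schemes of Hilbert and Ackermann. With modus ponens, they derive every
tautology written with disjunction and negation~\cite{HA}.

Fix $I$, and let $R=\{a\in\A^I:\neg\Sup_ia_i\in\Sep\}$. By upward closure and
Definition~\ref{d:conj}(1), $R$ contains all instances in $\A^I$ of these
schemes. It is closed under modus ponens. Indeed, let $a$ and $a\supset b$ be
in $R$, and put $\hat a=\Sup_ia_i$ and $\hat b=\Sup_ib_i$. Then
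\[
\neg\hat a\otimes\hat b=\Sup_i(\neg\hat a\otimes b_i)
\cle\Sup_i(\neg a_i\otimes b_i).
\]
Hence $\neg(\neg\hat a\otimes\hat b)\in\Sep$. As $\neg\hat a\in\Sep$,
Definition~\ref{d:conj}(2) gives $\neg\hat b\in\Sep$.

So $R$ contains all instances of tautologies. By the Lindenbaum--Tarski
construction, the relation $(a\supset b)\in R$ is a preorder whose poset
reflection is a Boolean algebra, with join $\otimes$ and complement $\neg$.
By the definition of $\A^\parr$, this poset is $\T_{\A^\parr}(I)$. Moreover,
\[ a\vdash_Ib\iff a\otimes\neg b\in R\iff(b\supset a)\in R. \]
Therefore $\T_\A(I)$ is the opposite Boolean algebra. Its meet is $\otimes$,
and complementation is an isomorphism onto $\T_{\A^\parr}(I)$. If $a\cle b$
pointwise, then $a\otimes\neg b\cle b\otimes\neg b\in R$. Since $R$ is
downward closed, $a\vdash_Ib$. In particular, $[\bot]=0$ and $[\top]=1$.

Reindexing preserves $R$ and commutes with $\otimes$ and $\neg$. So $\T_\A$ is
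a functor to Boolean algebras, and the isomorphism is natural. For
$f:J\to I$, $a\in\A^J$ and $b\in\A^I$, we have
\[
\Sup_{i}\Big(\Big(\Sup_{f(j)=i}a_j\Big)\otimes\neg b_i\Big)
=\Sup_j(a_j\otimes\neg b_{f(j)}).
\]
This shows that the stated formula defines a left adjoint of $f^*$. It
satisfies Beck--Chevalley because a pullback square induces bijections between
the corresponding fibres. The maps $\forall_f=\neg\exists_f\neg$ are then
right adjoints and satisfy it too. Finally, $[\mathrm{id}_\A]\in\T_\A(\A)$ is
a generic predicate.
\end{proof}

\section{Completeness}

\subsection{Value systems}

\begin{lemma}\label{l:sem}
For any set $\V$ and any $w\in\PP(\V)$, the map $a\mapsto\sem a$ is monotone
and commutes with reindexing. It sends a family of singletons $(\{g(i)\})_i$
to $g^*w$. For $f:J\to I$ and $b_i=\bigcup_{f(j)=i}a_j$, we have
$\sem b=\exists_f\sem a$.
\end{lemma}

\begin{proof}
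Monotonicity follows from Lemma~\ref{l:facts}(2). The set $E_{a\circ g}$ is
the pullback of $E_a$ along $g$, so Beck--Chevalley gives the commutation with
reindexing. For singletons, $\pi$ is a bijection. The last claim is
Lemma~\ref{l:facts}(2) for the surjection $E_a\to E_b$,
$(j,v)\mapsto(f(j),v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:value}]
By their definitions, $\otimes$ preserves unions in each argument and $\neg$
sends unions to intersections. The map $E_a\times_IE_b\to E_{a\otimes b}$,
$(i,v,v')\mapsto(i,v\cdot v')$, is onto. So (V1) and
Lemma~\ref{l:facts}(2,3) give $\sem{a\otimes b}=\sem a\wedge\sem b$.

Every $(i,v,k)$ in $E_a\times_IE_{\neg a}$ satisfies $v\perp k$. So (V2) and
Lemma~\ref{l:facts}(3) give $\sem a\wedge\sem{\neg a}=0$. With (V3), we get
$\sem{\neg a}=\neg\sem a$.

Let $\Sep=\{X:\sem X=1\}$, and let $f$ be the map $I\to1$. For every
$a\in\Pow(\V)^I$, we have
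$\sem{\bigcap_i\neg a_i}=\neg\sem{\bigcup_ia_i}=\neg\exists_f\sem a$. Hence
\begin{equation}\label{e:key}
\bigcap_i\neg a_i\in\Sep\iff\sem a=0.
\end{equation}
The five expressions of Definition~\ref{d:conj} vanish in every Boolean
algebra when $\otimes$ is read as the meet. So \eqref{e:key}, with
$I=\Pow(\V)^3$, gives the first condition on separators. Upward closure
follows from monotonicity. The other two conditions and classicality follow by
computing in the Boolean algebra $\PP(1)$.

By \eqref{e:key} again, $a\vdash_Ib$ iff $\sem a\wedge\neg\sem b=0$, that is,
iff $\sem a\le\sem b$. So $[a]\mapsto\sem a$ is a natural order embedding, and
it is onto by (V4).
\end{proof}

\subsection{Trees of propositions}

\begin{proof}[Proof of Theorem~\ref{t:compl}]
By genericity, choose an operation $\sqcap$ on $\Sigma$ such that
$\tr(\xi\sqcap\zeta)=\tr(\xi)\wedge\tr(\zeta)$ in $\PP(\Sigma^2)$. Let
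$\V=M(\Sigma)$, and let $\hd(v)$ be the label of the leftmost leaf of $v$.
Define $g,\ell:\V\to\Sigma$ recursively by
\[
g(\xi)=\xi\quad(\xi\in\Sigma),\qquad g(v\cdot v')=\ell(v)\sqcap\ell(v'),
\qquad\ell(v)=\hd(v)\sqcap g(v),
\]
and put $w=\ell^*\tr$. Then $w(v)=\tr(\hd(v))\wedge\tr(g(v))$ in $\PP(\V)$. In
particular, $w(v)\le\tr(\hd(v))$ in $\PP(\V)$, and $w(\xi)=\tr(\xi)$ in
$\PP(\Sigma)$. The latter gives (V4), using families of singletons. Condition
(V1) holds because, in $\PP(\V^2)$,
\[ w(v\cdot v')=\tr(\hd(v))\wedge w(v)\wedge w(v')=w(v)\wedge w(v'). \]

Now choose $n:\Pow(\V)\to\Sigma$ such that
$n^*\tr=\neg\sem{\mathrm{id}_{\Pow(\V)}}$. Define
\[
v\perp k\iff\text{there is }X\subseteq\V\text{ with }v\in X
\text{ and }\hd(k)=n(X).
\]
The leaf $n(X)$ belongs to $\neg X$. So Lemma~\ref{l:sem} gives
$\neg\sem a=\sem{(\{n(a_i)\})_i}\le\sem{\neg a}$, which is (V3).

Let $J=\{(X,v,k):v\in X,\ \hd(k)=n(X)\}$. In $\PP(J)$ we have
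$w(v)\le\sem X$ by Lemma~\ref{l:sem}, and $w(k)\le\tr(n(X))=\neg\sem X$.
Hence $w(v)\wedge w(k)=0$ in $\PP(J)$. Since $J$ projects onto the relation
$\perp$, Lemma~\ref{l:facts}(1) gives (V2).

Proposition~\ref{p:value} now applies. Finally, $\hd(k\cdot v)=\hd(k)$, so
$\neg X\otimes Y\subseteq\neg X$.
\end{proof}

\subsection{Models of the call-by-value calculus}

\begin{proof}[Proof of Theorem~\ref{t:syntax}]
Let $\Sep$ be the separator of $\K$. Take a constant $\kappa_d$ for each
$d\in D$, and declare it proof-like when $d\in\Sep$.

\emph{The pole.} We translate values, contexts and commands into
$\lambda$-terms with parameters in $\K$. At the same time, we define a
$\lambda$-term $t:k$ for each term $t$ and each $\lambda$-term $k$. All
variables introduced by the translation are fresh.
\begin{gather*}
x^\circ=x,\qquad(V,W)^\circ=\lambda p.\,p\,V^\circ W^\circ,\qquad
[e]^\circ=e^\circ,\qquad\alpha^\circ=\alpha,\qquad\kappa_d^\circ=d,\\
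(\mu x.c)^\circ=\lambda x.c^\circ,\qquad
(\mu[\alpha].c)^\circ=\lambda\alpha.c^\circ,\qquad
(\mu(x,y).c)^\circ=\lambda z.\,z\,(\lambda xy.c^\circ),\\
\cut te^\circ=t:e^\circ,\qquad V:k=k\,V^\circ,\qquad
(\mu\alpha.c):k=(\lambda\alpha.c^\circ)\,k,\\
(t,u):k=t:\big(\lambda x.\,(u:\lambda y.\,k\,(\lambda p.\,p\,x\,y))\big)
\quad\text{if $(t,u)$ is not a value.}
\end{gather*}
Substituting values for variables, or contexts for covariables, does not
change whether a term is a value. By induction, the translation commutes with
these substitutions. The first three reduction rules therefore become one
$\beta$-step each, and the fourth becomes four $\beta$-steps. The two sides of
the fifth have the same translation.

For closed expressions, write $|V|$, $|e|$ and $|c|$ for the values in $\K$ of
the translations. By Theorem~\ref{t:miquel}(1), $c\to c'$ implies
$|c|\cle|c'|$. So $\pole=\{c:|c|=\bot\}$ is a pole. We have
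$\cut Ve\in\pole$ iff $|e|\cle|V|\to\bot$. Thus
\begin{equation}\label{e:N}
e\in X^\pole\iff|e|\cle N(X),\qquad\text{where }
N(X)=\Meet_{V\in X}(|V|\to\bot).
\end{equation}

\emph{The value system.} On $\V_0$, take the pairing of the calculus and let
$w\in\T_\K(\V_0)$ be the class of $(|V|)_V$. Put $V\perp W$ when $W=[e]$ for
some $e$ with $\cut Ve\in\pole$. The induced operations on $\Pow(\V_0)$ are
those of the model, including $\neg\emptyset=\V_0$.

For (V1), it is enough to show $\Meet_p(p\to pab)=a\times b$ for $a,b\in\K$,
since this gives $|(V,W)|=|V|\times|W|$. Given $c$, take $p=a\to b\to c$. Then
$pab\cle c$, so $p\to pab\cle(a\to b\to c)\to c$. Given $p$, take $c=pab$.
Then $p\cle a\to b\to c$, so $(a\to b\to c)\to c\cle p\to pab$.

Condition (V2) holds because $V\perp W$ implies $|W|\cle|V|\to\bot$.

Since $\neg\exists=\forall\neg$, Theorem~\ref{t:miquel}(2) shows that
$\neg\sem a$ is the class of $(N(a_i))_i$. For $b\in\K$, let
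$X_b=\{[\kappa_d]:d\in D,\ d\cle b\}$. By (B1), $N(X_b)=b\to\bot$. As $\T_\K$
is Boolean, $\sem{(X_{b_i})_i}$ is the class of $(b_i)_i$, which gives (V4).
By \eqref{e:N}, $X_{N(X)}\subseteq\neg X$. Hence
$\neg\sem a=\sem{(X_{N(a_i)})_i}\le\sem{\neg a}$, which is (V3).

\emph{The separator.} By Proposition~\ref{p:value}, it remains to show that
$X\in\Sep_\pole$ iff $\sem X=1$, that is, iff $N(X)\to\bot\in\Sep$.

Suppose that $N(X)\to\bot\in\Sep$. By (B2), it is above some
$d\in D\cap\Sep$. The term $t=\mu\alpha.\cut{[\alpha]}{\kappa_d}$ is
proof-like. For $e\in X^\pole$, the command $\cut te$ reduces to
$\cut{[e]}{\kappa_d}$. This is in $\pole$ because
$d\cle N(X)\to\bot\cle|e|\to\bot$. So $t$ realizes $X$.

Conversely, let a proof-like term $t$ realize $X$. Then
$s=(\lambda k.\,(t:k))^\K$ is in $\Sep$. For each $d\in D$ below $N(X)$, we
have $\kappa_d\in X^\pole$, so $sd\cle|\cut t{\kappa_d}|=\bot$ and
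$s\cle d\to\bot$. By (B1), $s\cle N(X)\to\bot$, as required.

\emph{The dual.} A set $X$ is in the dual separator iff $\neg\sem X=1$, that
is, iff $N(X)\in\Sep$. By (B2) and \eqref{e:N}, this implies that $X^\pole$
contains a proof-like constant. Conversely, a proof-like $e\in X^\pole$
satisfies $|e|\in\Sep$ and $|e|\cle N(X)$. So the dual separator is that of
the mirror model.
\end{proof}

\section{Laws}

\subsection{Reduced forcing triposes}

\begin{proof}[Proof of Proposition~\ref{p:reduced}]
Isomorphisms of triposes preserve $\delta_2$. In Example~\ref{e:ba}, joins of
predicates are computed pointwise, so
$\delta_2=[(\top,\bot)]\vee[(\bot,\top)]=1$.

Conversely, assume that $\delta_2=1$. By Theorems~\ref{t:dual}
and~\ref{t:miquey}(1), we may work in the tripos of a classical implicative
algebra $(\K,\Sep)$. Consider the family on $\K^2\times2$ given by
$c_{a,b,0}=a\to b\to a$ and $c_{a,b,1}=a\to b\to b$. Its restriction to each
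$U_j=\K^2\times\{j\}$ has class $1$, so $\chi_{U_j}\le[c]$. Now
$\chi_{U_0}\vee\chi_{U_1}$ is a reindexing of $\delta_2$, so $[c]=1$. The meet
of the family $c$ is $\pitchfork$, and hence ${\pitchfork}\in\Sep$.

Let $\Sep_0\subseteq\Sep$ be the separator generated by $\pitchfork$ and
$\mathbf{cc}$. By Theorem~\ref{t:miquel}(2,3), the tripos of $(\K,\Sep_0)$ is
isomorphic to $I\mapsto B^I$ for a complete Boolean algebra $B$. Let
$\psi_I:\K^I\to B^I$ be the resulting natural surjections, and let
$F=\psi_1(\Sep)$.

Since $\Sep$ contains $\Sep_0$ and is closed under modus ponens, $a\in\Sep$
and $\psi_1(a)\le\psi_1(b)$ imply $b\in\Sep$. So $F$ is upward closed and
$\Sep=\psi_1^{-1}(F)$. It is a filter because $a\to b\to a\times b$ is in
$\Sep_0$. An isomorphism preserves implication and universal quantification.
So for $a,b\in\K^I$ we have
\[
\Meet_i(a_i\to b_i)\in\Sep\iff
\Meet_i\big(\neg\psi_I(a)_i\curlyvee\psi_I(b)_i\big)\in F.
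\]
Thus $\psi$ induces an isomorphism from the tripos of $(\K,\Sep)$ to that of
$(B,F)$.
\end{proof}

\subsection{Laws without negation}

Fix a conjunctive algebra $\A$. A \emph{morphism} $h:M(Z)\to\A$ is a map such
that $h(k\cdot k')=h(k)\otimes h(k')$. Each map $Z\to\A$ extends uniquely to a
morphism.

\begin{lemma}[Reduction to trees]\label{l:reduce}
Suppose that $\A$ satisfies a negation-free law $t\cle u$ that is not a tree
law. Then there are a finite set $Z$, a tree $m\in M(Z)$ and a finite set
$G\subseteq M(Z)\setminus\{m\}$ such that $h(m)\cle\Sup h(G)$ for every
morphism $h$.
\end{lemma}

\begin{proof}
Take a valuation $\nu$ in some $\Pow(M(Z))$ and a tree
$m\in\nu(t)\setminus\nu(u)$. Let $U$ be the finite set of subtrees of $m$,
including $m$. For a morphism $h$, define a valuation in $\A$ by
$\rho_h(x)=\Sup h(\nu(x)\cap U)$.

By induction on a term $s$, every $k\in\nu(s)\cap U$ satisfies
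$h(k)\cle\rho_h(s)$. The case of $\otimes$ uses that $U$ is closed under
subtrees, and the other cases are immediate.

Say that a finite set $G\subseteq M(Z)$ \emph{bounds} $s$ if
$\rho_h(s)\cle\Sup h(G)$ for every $h$. The set $\nu(x)\cap U$ bounds $x$.
Suppose that $G_0$ and $G_1$ bound $s_0$ and $s_1$. Then $G_0\cup G_1$ bounds
$s_0\curlyvee s_1$, each $G_i$ bounds $s_0\curlywedge s_1$, and
$G_0\otimes G_1$ bounds $s_0\otimes s_1$. So every term has a bound.

We claim that for every tree $k\notin\nu(s)$, the term $s$ has a bound that
omits $k$. We argue by induction on $s$.
\begin{itemize}
\item For a variable, the bound above omits $k$.
\item For a join, take the union of two bounds that omit $k$.
\item For a meet, some $\nu(s_i)$ omits $k$. Take a bound of $s_i$ that omits
$k$.
\item Let $s=s_0\otimes s_1$. If $k$ is a leaf, any bound $G_0\otimes G_1$
omits it. If $k=k_0\cdot k_1$, then $k_i\notin\nu(s_i)$ for some $i$. Take a
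bound $G_i$ that omits $k_i$, and any bound $G_{1-i}$. Since the decomposition
of $k$ is unique, $G_0\otimes G_1$ omits $k$.
\end{itemize}
Let $G$ be a bound of $u$ that omits $m$. Then
$h(m)\cle\rho_h(t)\cle\rho_h(u)\cle\Sup h(G)$ for every $h$. Finally, we may
replace $Z$ by the finite set of labels that occur in $G\cup\{m\}$.
\end{proof}

\begin{lemma}[Separation]\label{l:separate}
Let $Z$ be finite and nonempty, and let $K\subseteq M(Z)$ be finite. There is
a morphism $h$ such that $[h(k)]=1$ in $\T_\A(1)$ for every $k$, and
$[(h(k))_{k\in K}]\le\delta_K$ in $\T_\A(K)$.
\end{lemma}

\begin{proof}
Addresses in trees are words over $\{0,1\}$. Let $n$ bound the lengths of the
addresses of the leaves of the trees in $K$. Let $Q$ be the set of words of
length at most $n$, and let $r=0^n1$.

For distinct $q,q'\in Q$, the word $qr$ is not a prefix of $q'r$. Otherwise
$q$ would be shorter than $q'$, by at most $n$ letters. The last letter of
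$qr$, which is $1$, would then fall in the block $0^n$ that follows $q'$. So
there is a finite binary tree in which every $qr$ is the address of a leaf:
take the proper prefixes of these words as internal nodes.

Let $L=Z\times Q$. For $z\in Z$, let $\sigma(z)\in M(L)$ be this tree, with
label $(z,q)$ at each address $qr$ and arbitrary labels elsewhere. Extend
$\sigma$ to a magma homomorphism $M(Z)\to M(L)$. Choose $\gamma\in\A^L$ with
$[\gamma]=\delta_L$, extend it to a morphism $\hat\gamma:M(L)\to\A$, and put
$h=\hat\gamma\circ\sigma$. By Lemma~\ref{l:facts}(4), each $\gamma_l$ has
class $1$ in $\T_\A(1)$. Hence so does each $h(k)$.

Let $p\in\{0,1\}^n$ and $k\in K$. There is a unique factorization $p=p_0q$ in
which $p_0$ is the address of a leaf of $k$. Let $z$ be the label of that
leaf, and put $g_p(k)=(z,q)$. Then $\sigma(k)$ has a leaf at address $pr$,
with label $g_p(k)$.

In particular, at each proper prefix of $pr$, \emph{all} the trees
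$\sigma(k)$, $k\in K$, have an internal node. We can therefore follow the
address $pr$, applying $[a\otimes b]=[a]\wedge[b]$ to $K$-indexed families at
each step. This gives
\[
[(h(k))_k]\le[(\gamma_{g_p(k)})_k]=g_p^*\delta_L
=\bigvee_{l\in L}\chi_{g_p^{-1}(l)}.
\]
We take the finite meet over $p$ and distribute. By Lemma~\ref{l:facts}(4),
$[(h(k))_k]$ is below a finite join of predicates $\chi_W$, where each $W$ has
the form $\bigcap_pg_p^{-1}(l_p)$. The values $g_p(k)$, as $p$ varies,
determine the addresses and labels of all the leaves of $k$. So each $W$ has
at most one element, and $\chi_W\le\delta_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tree}]
Take $m$ and $G$ from Lemma~\ref{l:reduce}, and take $h$ from
Lemma~\ref{l:separate} for $K=G\cup\{m\}$. Let $f:K\to2$ send $G$ to $0$ and
$m$ to $1$. By Theorem~\ref{t:dual} and Lemma~\ref{l:facts}(4), we have in
$\T_\A(2)$
\[
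1=[(h(m),h(m))]\le\Big[\Big(\Sup h(G),\,h(m)\Big)\Big]
=\exists_f[(h(k))_k]\le\exists_f\delta_K\le\delta_2.\qedhere
\]
\end{proof}

\subsection{Laws with negation}

\begin{proof}[Proof of Theorem~\ref{t:mismatch}]
Suppose that $\A$ satisfies a mismatched law and that $\delta_2\ne1$. Choose a
Boolean homomorphism $\T_\A(2)\to\{0,1\}$ that sends $\delta_2$ to $0$. Let
$\beta(a,c)$ be the image of $[(a,c)]$. Since
$\delta_2=[(\top,\bot)]\vee[(\bot,\top)]$, the monotone map $\beta$ satisfies
\begin{gather*}
\beta(\bot,c)=\beta(a,\bot)=0,\qquad\beta(\neg a,\neg c)=1-\beta(a,c),\\
\beta(a\otimes a',c\otimes c')=\min(\beta(a,c),\beta(a',c')).
\end{gather*}
Let $A_0=\{a:\beta(a,\top)=1\}$. It contains every $\neg a$, because
$\top=\neg\bot$. It is closed under $\otimes$, because
$\top\otimes\top\cle\top$. For $a,b\in A_0$, write $a\sqsubseteq b$ if
$\beta(a,c)\le\beta(b,c)$ for all $c\in\A$. This holds whenever $a\cle b$.

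\emph{Passing to subterms.} If $\neg a\sqsubseteq\neg b$, then testing against
$\neg c$ gives $b\sqsubseteq a$. If $a\otimes a'\sqsubseteq b\otimes b'$, with
all four elements in $A_0$, then
\[
\beta(a,c)=\beta(a\otimes a',c\otimes\top)
\le\beta(b\otimes b',c\otimes\top)=\beta(b,c).
\]
So $a\sqsubseteq b$, and symmetrically $a'\sqsubseteq b'$. By induction on
addresses, we obtain the following property.
\begin{quote}
$(*)$ Let $s,s'$ be closed terms built with $\otimes$ and $\neg$ from
parameters in $A_0$, whose values satisfy $s\sqsubseteq s'$. Let $p$ be an
address in both. Then $s|_p\sqsubseteq s'|_p$ if $p$ has an even number of
letters $\neg$, and $s'|_p\sqsubseteq s|_p$ otherwise.
\end{quote}

\emph{Two incomparable elements.} Let $c_j=\neg^j\bot$, which is in $A_0$ for
$j\ge1$. By induction, $\beta(c_j,c_l)=\min(j,l)\bmod2$. Testing against
$c_2$ gives
\begin{equation}\label{e:chain}
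c_1\not\sqsubseteq c_j\qquad(j\ge2).
\end{equation}
So $o=c_1\otimes c_2$ and $o'=c_2\otimes c_1$ are incomparable for
$\sqsubseteq$.

\emph{Using the law.} Apply $(*)$ at the address of the mismatch. We get a
variable $x$ and a term $s\ne x$ with the following property: either
$\rho(x)\sqsubseteq\rho(s)$ for all valuations $\rho$ in $A_0$, or
$\rho(s)\sqsubseteq\rho(x)$ for all such valuations. There are three cases.
In the last two, we use that for any address there is a closed term with the
parameter $o$ at that address, obtained by putting $\top$ on the side
branches.

\emph{Case 1: $s=\neg^kx$ with $k\ge1$.} In the first alternative, take
$\rho(x)=c_1$. In the second, take $\rho(x)=c_2$ and remove one negation. Both
give $c_1\sqsubseteq c_{k+1}$, contrary to \eqref{e:chain}.

\emph{Case 2: a variable $y\ne x$ occurs in $s$, at an address $q$.}
Substitute for $x$ a closed term with $o$ at address $q$. Substitute $o'$ for
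$y$, and $\top$ for the other variables. By $(*)$ at $q$, the elements $o$ and
$o'$ are comparable, a contradiction.

\emph{Case 3: $s=\neg^k(s_0\otimes s_1)$ with $k\ge0$, and $x$ is its only
variable.} Then $x$ occurs in $s$ at an address $q=\neg^k0q'$. Put
$r=\neg^k1$. Take a closed term $z_0$ with $o$ at address $q'r$, and let
$z=\neg^k(z_0\otimes o')$. Then $z|_{qr}=o$, while
$s[z/x]|_{qr}=z|_r=o'$. By $(*)$, the elements $o$ and $o'$ are again
comparable, a contradiction.
\end{proof}

\subsection{Non-Boolean laws}

\begin{proof}[Proof of Proposition~\ref{p:trivial}]
It is enough to prove $0=1$ in $\T_\A(1)$, since reindexing carries this
equation to every $\T_\A(I)$. Let the law be $t\cle u$. Take a Boolean
valuation for which $t$ is true and $u$ is false. Define a valuation $\rho$ in
$\A$ by sending the true variables to $\top$ and the false ones to $\bot$.

If the law uses only $\otimes$ and $\neg$, then Theorem~\ref{t:dual} gives
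$1=[\rho(t)]\le[\rho(u)]=0$.

If it is negation-free, put $\top_0=\top$ and
$\top_{n+1}=\top_n\otimes\top_n$. This sequence is decreasing, and
$[\top_n]=1$ for all $n$. By induction on negation-free terms, $\rho$ sends
each false term to $\bot$, and each true term to an element above some
$\top_n$. Hence $\top_n\cle\rho(t)\cle\rho(u)=\bot$ for some $n$, and again
$1=0$.
\end{proof}

\end{document}
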